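\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{prob}[dfn]{Problem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\remark{\medskip\noindent{\bf Remark. }}
\def\eps{\varepsilon}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathcal{G}}
\def\cc{\mathfrak{c}}
\def\di{\partial}
\DeclareMathOperator{\Int}{Int}

\title{Realizations of Groups as Fundamental Groups of Compacta in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk showed that every countable group is the fundamental group of a path connected compactum in $\RR^4$. We study the same problem in $\RR^3$. We prove that a finitely generated group is the fundamental group of a compactum in $\RR^3$ if and only if it is the fundamental group of a compact polyhedron in $\RR^3$. No local condition is imposed on the compactum. If the fundamental group of a compactum in $\RR^3$ has cardinality less than the continuum, then it is torsion free and its finitely generated subgroups are $3$-manifold groups; the latter fails for larger groups. In the other direction we realize a large class of infinitely generated groups by path connected compacta in $\RR^3$, including all countable locally free groups. The countable abelian groups that occur are exactly $\ZZ^2$ and the subgroups of $\QQ$.
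\end{abstract}

\maketitle

\section{Introduction}

Compact sets have fundamental groups that compact polyhedra do not have, and one would like to know which ones. Shelah \cite{Sh} proved that a countable fundamental group of a Peano continuum is finitely generated. It is even finitely presented (see \cite{DV}). Pawlikowski \cite{Paw} found a second proof of Shelah's theorem and asked the following.

\begin{prob}[Pawlikowski]\label{PawQ}
Is every finitely generated group the fundamental group of a continuum?
\end{prob}

Virk \cite{V} gave a strong positive answer: every countable group is the fundamental group of a path connected compactum in $\RR^4$. Prze\'zdziecki \cite{P2} shortened the construction. The non-metrizable version was treated in \cite{KR} and \cite{P1}. In the plane the situation is the opposite. By Fischer and Zastrow \cite{FZ} the fundamental group of a planar set embeds in an inverse limit of free groups, so it is free if it is finitely generated, and it is never $\QQ$. This leaves one dimension.

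\begin{prob}\label{Q3}
Which countable groups, and in particular which finitely generated groups, are fundamental groups of compacta in $\RR^3$?
\end{prob}

We solve Problem \ref{Q3} for finitely generated groups: they are exactly the fundamental groups of compact polyhedra in $\RR^3$ (Theorem \ref{FG}). Thus the least dimension in which Problem \ref{PawQ} can be solved is now determined for every group. We also solve Problem \ref{Q3} for locally free groups, all of which occur (Corollary \ref{LF}), and for abelian groups (Theorem \ref{Ab}). For general countable groups we give a necessary condition (Theorem \ref{Restr}) and a sufficient one (Theorem \ref{Real}), but not a characterization. The necessary condition also bears on the well-known question, usually attributed to Eda, of torsion in fundamental groups of subsets of $\RR^3$: for a compactum, torsion forces the group to have cardinality $\cc=2^{\aleph_0}$.

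One cannot study $\pi_1(X)$ by mapping it to the groups of polyhedral neighborhoods of $X$. When $\pi_1(X)=\QQ$, all these maps are trivial. We use maps in the opposite direction. An argument of Pawlikowski shows that each Peano continuum in $X$ has a neighborhood whose group maps \emph{to} $\pi_1(X)$. A theorem of Groves, Hull and Liang \cite{GHL} then makes a finitely generated $\pi_1(X)$ a retract of the group of a submanifold of $\RR^3$. The main step is to show that such a retract is again the group of a submanifold of $\RR^3$.

Our construction starts with an open set whose complement is an intersection of handlebodies. For solenoid complements, which give the subgroups of $\QQ$, see \cite{CMR}. We put the complement back and delete a sequence of open $3$-cells instead. As with Virk's Harmonic Vases, the essential loops near the limit set are kept large, so that a path can follow only finitely many of them.

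\section{Restrictions}

\begin{dfn}
A group is \textbf{spatial} if it is the fundamental group of a compact connected polyhedron in $\RR^3$, or equivalently of a compact connected $3$-dimensional submanifold of $S^3$.
\end{dfn}

Free products of spatial groups are spatial. By the sphere theorem \cite{Pap} a spatial group has cohomological dimension at most $2$, so it is torsion free and does not contain $\ZZ^3$. By Alexander duality its abelianization is torsion free.

In Subsections \ref{small} and \ref{fgsub}, $X$ is a $G_\delta$ subset of $\RR^3$, for example a compactum, and $G=\pi_1(X,x_0)$ has cardinality less than $\cc$. The letter $P$ denotes a Peano continuum with $x_0\in P\subset X$, and $G_P$ is the image of $\pi_1(P,x_0)$ in $G$.

\subsection{Small loops}\label{small}

The proof of the first lemma follows \cite{Paw}.

\begin{lemma}\label{Small}
For every $P$ there is $\eps>0$ such that each loop in $P$ of diameter less than $\eps$ is null-homotopic in $X$.
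\end{lemma}

\begin{proof}
Suppose not. As $P$ is compact and locally path connected, it contains loops $\alpha_n$ with a common base point, essential in $X$, whose diameters tend to $0$. For $s\in 2^\NN$ let $\alpha_s$ be the infinite concatenation whose $n$-th term is $\alpha_n$ if $s(n)=1$ and is constant otherwise. Write $s\sim s'$ if $\alpha_s$ and $\alpha_{s'}$ are homotopic in $X$ as based loops. Since $X$ is Polish, $\sim$ is an analytic equivalence relation.

Sequences that differ in exactly one coordinate are inequivalent. Hence every class is meager: otherwise it would be comeager in a basic open set, and would meet its image under the flip of a late coordinate. By the Kuratowski--Ulam theorem $\sim$ is meager, and by Mycielski's theorem it has $\cc$ classes (see \cite{Kec}). This contradicts $|G|<\cc$.
\end{proof}

\begin{lemma}\label{Rho}
Every $P$ has a compact connected manifold neighborhood $N$ in $\RR^3$ with an epimorphism $\rho\colon\pi_1(N,x_0)\to G_P$, such that the composite $\pi_1(P)\to\pi_1(N)\to G$ is induced by the inclusion $P\subset X$. In particular $G_P$ is finitely generated.
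\end{lemma}

\begin{proof}
Take $\eps$ from Lemma \ref{Small}. Choose $\delta>0$ so that points of $P$ at distance less than $3\delta$ are joined in $P$ by a path of diameter less than $\eps/4$; call such paths short. Let $N$ lie within distance $\delta$ of $P$, and triangulate it with mesh less than $\delta$ and with $x_0$ as a vertex.

Send each vertex to a nearest point of $P$ and each edge to a short path. The boundary of a triangle goes to a loop of diameter less than $\eps$, so we obtain $\rho\colon\pi_1(N)\to G_P$. A loop in $P$ and the image of a fine simplicial approximation to it differ by quadrilaterals of short paths. Hence they are homotopic in $X$.
\end{proof}

\subsection{Finitely generated subgroups}\label{fgsub}

We use two theorems on $3$-manifolds. By Scott \cite{Sco}, a finitely generated subgroup of a $3$-manifold group is the group of a compact $3$-manifold. By Groves, Hull and Liang \cite{GHL}, there is no infinite sequence $L_1\to L_2\to\cdots$ of non-injective epimorphisms between fundamental groups of compact $3$-manifolds.

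\begin{thm}\label{Restr}
Let $X\subset\RR^3$ be a $G_\delta$ set such that $G=\pi_1(X,x_0)$ has cardinality less than $\cc$. For every finitely generated $H\le G$ the inclusion $H\to G$ factors through a spatial group. Hence $H$ is the group of a compact $3$-manifold, and both $G$ and its abelianization are torsion free.
\end{thm}

\begin{proof}
Write $H=F/K$ with $F$ free of finite rank, and let $S\subset K$ be finite. The presentation complex of $F/\langle\!\langle S\rangle\!\rangle$ has a map to $X$ inducing $F\to H$. Its image is a Peano continuum. Lemma \ref{Rho} factors $F\to G$ as $F\to\pi_1(N)\to G$, where the first map kills $S$.

The image $L$ of $F$ in $\pi_1(N)$ is the group of a compact $3$-manifold. So $L=F/\langle\!\langle S'\rangle\!\rangle$ with $S'$ finite and $S\subset\langle\!\langle S'\rangle\!\rangle\subset K$. If $\langle\!\langle S'\rangle\!\rangle\ne K$, add a missing element of $K$ to $S'$ and repeat. The new $L$ is a proper quotient of the old one, so the process stops. At that point $L=H$, which gives the factorization.

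If a power of $a\in G$ is trivial, or is a product of commutators, then this already holds in some finitely generated $H$. The last assertion therefore follows from the same properties of spatial groups.
\end{proof}

\subsection{An example}

The Baumslag--Solitar group $BS(1,2)=\langle w,\tau\mid\tau^{-1}w\tau=w^2\rangle$ is not a $3$-manifold group (see \cite{JS}, \cite{AFW}). So the next proposition shows that the bound on $|G|$ in Theorem \ref{Restr} is needed.

\begin{prop}
There is a Peano continuum $Z\subset\RR^3$ whose fundamental group contains $BS(1,2)$.
\end{prop}

\begin{proof}
In a closed disc $D$ take a radius ending at $p\in\di D$. Along it place open round holes with disjoint closures, converging to $p$, and label them $(n,k)$, $1\le k\le n$, in lexicographic order. Let $E$ be the complement of the holes. Obtain $E'$ from $E$ by filling the holes $(n,n)$, and $E''$ by filling the holes $(n,1)$.

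Sliding holes along the radius gives an isotopy of $D$ rel $\di D$ whose final map $\sigma$ takes $E'$ to $E''$ and the hole $(n,k)$ to $(n,k+1)$ for $k<n$. Let $Z$ be $E\times[0,1]\cup E'\times[1,2]$ with $(x,0)$ glued to $(\sigma^{-1}x,2)$. By means of the isotopy, $Z$ embeds in a solid torus as the complement of a sequence of spiral tunnels. It is a Peano continuum. By van Kampen's theorem $\pi_1(Z,p)$ is obtained from $\pi_1(E',p)$ by adding a generator $\tau$ and the relations $\tau^{-1}v\tau=\sigma^{-1}(v)$ for all loops $v$ in $E$ at $p$.

Let $a_{n,k}$ be loops at $p$ around the holes, reaching them from one side of the radius, with diameters tending to $0$. Put $u_k=a_{k,k}a_{k+1,k}a_{k+2,k}\cdots$. These loops shrink to $p$. So, as in Higman \cite{Hig}, iterating the formula $w_k=u_kw_{k+1}^2$ defines loops $w_k$ in $E$. In $E'$ we have $\sigma^{-1}(u_1)\simeq1$ and $\sigma^{-1}(u_k)\simeq u_{k-1}$ for $k>1$, by homotopies that shrink to $p$. Hence $\tau^{-1}w_1\tau=w_1^2$.

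Let $\Lambda$ be the group of integer arrays indexed by $1\le k<n$, modulo the arrays on whose support $\min(k,n-k)$ is bounded. Winding numbers give a homomorphism $\pi_1(E')\to\Lambda$. The shift in $k$ is an automorphism of $\Lambda$, so the homomorphism extends to $\pi_1(Z)\to\Lambda\rtimes\ZZ$. The loop $w_1$ winds $2^{k-1}$ times around $(n,k)$, so it has infinite order in $\pi_1(Z)$. Every nontrivial normal subgroup of $BS(1,2)$ contains a nonzero power of $w$. Therefore $\langle w_1,\tau\rangle\cong BS(1,2)$.
\end{proof}

\section{Retracts of spatial groups}

If $G$ in Theorem \ref{Restr} is finitely generated, it is a retract of a spatial group. We now show that such retracts are spatial. The subgroup itself need not be carried by an embedded submanifold, so we will build a submanifold with an isomorphic group.

Until Proposition \ref{Retract}, $N\subset S^3$ is a compact irreducible manifold with nonempty incompressible boundary, $\pi=\pi_1(N)$, and $r\colon\pi\to G$ is a retraction onto a nonabelian, freely indecomposable subgroup.

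\subsection{Blocks}

Take product neighborhoods of the JSJ tori and of the boundary tori of $N$. They divide $N$ into \textbf{blocks} of three kinds: collars $T^2\times I$, Seifert blocks, and atoroidal blocks, which are hyperbolic by Thurston's theorem. As $S^3$ contains no Klein bottle and no nonseparating torus, the base of a Seifert block is a planar orbifold of negative Euler characteristic.

The lifts of the blocks to the universal cover are the vertices of a tree. For a lifted block $B$ let $\pi_B$ be its stabilizer, and put $G_B=G\cap\pi_B$. Edge stabilizers are abelian, so a nonabelian subgroup preserves at most one lifted block. We use the standard description of centralizers (\cite{JS}; see also \cite{AFW}).

\begin{itemize}
\item[(C1)] For a lifted Seifert block $\Sigma$ the center of $\pi_\Sigma$ is generated by the regular fiber $t_\Sigma$. Call its nontrivial powers \textbf{fiber powers}. Each has centralizer $\pi_\Sigma$, and the lifted collars it preserves are those adjacent to $\Sigma$.
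\item[(C2)] If $h\ne1$ is not a fiber power, its centralizer is abelian. If such an $h$ preserves a lifted collar $E$, it preserves no other collar and its centralizer is $\pi_E$.
\item[(C3)] Call $h$ \textbf{loxodromic} if it preserves a lifted hyperbolic block $Q$ but no collar. Its centralizer is then cyclic. Every nonabelian subgroup of $\pi_Q$ contains a loxodromic element.
\end{itemize}

\begin{lemma}\label{Basic}
\begin{enumerate}
\item If $\pi_B$ is the centralizer of an element of $G$, then $r(\pi_B)=G_B$.
\item If $g\notin G$, then $G\cap gGg^{-1}$ contains no loxodromic element.
\end{enumerate}
\end{lemma}

\begin{proof}
The retraction maps the centralizer of $h\in G$ into itself, which gives (i). Suppose that $h\ne1$ and $g^{-1}hg$ both lie in $G$. Then $g^{-1}hg=r(g)^{-1}h\,r(g)$, so $z=g\,r(g)^{-1}$ commutes with $h$. If $g\notin G$ then $z\ne1$. Since $r(z)=1$ and $r(h)=h$, the centralizer of $h$ is not cyclic.
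\end{proof}

The quotient of the tree by $G$ is a graph of groups. Let $\GG_0$ be the smallest connected subgraph that carries $G$. It is finite because $G$ is finitely generated. Minimality and free indecomposability give the following.

\begin{itemize}
\item[$(*)$] The edge groups of $\GG_0$ are nontrivial and its vertex groups are finitely generated. No vertex of valence one has the same group as its edge. No vertex group is a nontrivial free product with each incident edge group conjugate into a factor.
\end{itemize}

Enlarge $\GG_0$ in two steps. First add the collar vertices with nontrivial group that are adjacent to a hyperbolic vertex of $\GG_0$. There are finitely many, by the finiteness of the number of cusps \cite{McC}. Then add each Seifert vertex adjacent to one of these collars whose fiber has a nontrivial power in $G$. Let $\GG$ be the full subgraph on all these vertices. It still carries $G$.

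\subsection{Seifert blocks and collars}

\begin{lemma}\label{Seif}
At most one vertex of $\GG$ lies over each Seifert block. If $\Sigma$ represents it, then $r(\pi_\Sigma)=G_\Sigma$ and one of the following holds:
\begin{itemize}
\item $t_\Sigma\in G$ (the vertex is \textbf{vertical});
\item the block is a product $F\times S^1$ and $G_\Sigma$ is the group of a section (the vertex is \textbf{horizontal}).
\end{itemize}
\end{lemma}

\begin{proof}
Write $t=t_\Sigma$ and $O=\pi_\Sigma/\langle t\rangle$. If $t^k\in G$ with $k\ne0$, then $r(\pi_\Sigma)=G_\Sigma$ by Lemma \ref{Basic}(i). So $r(t)$ commutes with $t$ and has the same $k$-th power, which gives $r(t)=t$.

Otherwise the vertex lies in $\GG_0$ and $G_\Sigma$ embeds in $O$. It is the group of a surface covering the base orbifold, and its edge groups come from distinct boundary circles. If this surface were noncompact, $G_\Sigma$ would be the free product of its edge groups and a free group. This is excluded by $(*)$ and the assumptions on $G$. So $G_\Sigma$ has finite index in $O$ and is nonabelian.

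The element $r(t)$ centralizes $G_\Sigma$, so $r(t)\in\langle t\rangle\cap G=1$ by (C1) and (C2). Thus $r(\pi_\Sigma)$ is a quotient of $O$ containing $G_\Sigma$ with finite index. It must preserve $\Sigma$, so it equals $G_\Sigma$. The kernel of $O\to G_\Sigma$ is a finite normal subgroup, hence trivial. Therefore $G_\Sigma\to O$ is an isomorphism, and the vertex is horizontal.

Let $g\Sigma$ also represent a vertex of $\GG$. Then $G_{g\Sigma}=r(\pi_{g\Sigma})=G_{r(g)\Sigma}$. If $\Sigma$ is horizontal, this group is nonabelian, so $g\Sigma=r(g)\Sigma$. If $\Sigma$ is vertical, then $r(gtg^{-1})\ne1$, so $g\Sigma$ is vertical too. Its fiber $gtg^{-1}=r(gtg^{-1})$ is also the fiber of $r(g)\Sigma$, and again $g\Sigma=r(g)\Sigma$.
\end{proof}

\begin{lemma}\label{Collar}
For a lifted collar $E$ the group $G_E$ is a direct summand of $\pi_E$. Moreover:
\begin{enumerate}
\item If $E$ is adjacent to a hyperbolic block, any two nontrivial groups of the form $\pi_E\cap gGg^{-1}$ have nontrivial intersection.
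\item If several vertices of $\GG$ lie over one collar, then this collar joins a hyperbolic block to a Seifert block. All these vertices are adjacent to the same vertical vertex, and all but at most one have the fiber subgroup as their group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_E\ne1$. Call $E$ \emph{ordinary} if some nontrivial element of $G_E$ is not a fiber power. Then $G_E=r(\pi_E)$ is a retract of $\pi_E$, by (C2) and Lemma \ref{Basic}(i). If $E$ is not ordinary, the first paragraph of the previous proof shows that $G_E=\langle t_\Sigma\rangle$ for an adjacent $\Sigma$. In both cases $G_E$ is a summand.

Let $E$ be ordinary and $1\ne h\in G_{gE}$. Then $h=r(h)\in r(g)G_Er(g)^{-1}$, so $h$ preserves both $gE$ and $r(g)E$. If $gE$ is ordinary, or if $G_E$ is cyclic, we can take $h$ not to be a fiber power. Then $gE=r(g)E$ by (C2). So over each collar there is at most one ordinary orbit, and if its group is cyclic there is no other orbit with nontrivial group. In (i) there is at most one fiber slope, so (i) follows.

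Next take a collar not adjacent to a hyperbolic block. A vertex of $\GG$ over it lies in $\GG_0$, and by $(*)$ it joins two Seifert vertices. These are unique by Lemma \ref{Seif}. If one is horizontal, it has a single edge over the collar. If both are vertical, the collar vertex has rank $2$ and is ordinary. Either way the collar vertex is unique.

Thus in (ii) the collar is adjacent to a hyperbolic block. All but at most one of the vertices are not ordinary, and an ordinary one has rank $2$. So the other neighbor is a Seifert block, and each of the vertices is adjacent to a vertical vertex of $\GG$ over it. That vertex is unique by Lemma \ref{Seif}.
\end{proof}

In the situation of (ii) we merge the collar vertices into the one with the largest group, $E_0$ say. Each of the others amounts to an edge from a hyperbolic vertex to $\Sigma$, with group $\langle t_\Sigma\rangle$. As $t_\Sigma$ is central in $G_\Sigma$ and lies in $G_{E_0}$, sliding the end of this edge from $\Sigma$ to $E_0$ does not change the fundamental group. We obtain a graph of groups $\GG'$, with fundamental group $G$, that has at most one vertex over each collar and each Seifert block.

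\subsection{Hyperbolic blocks}

Let $Q$ be a hyperbolic block, and let $Q_1,\dots,Q_k$ be its coverings given by the vertices of $\GG$ over it. Let $\di_0Q_i$ be the union of the boundary components of $Q_i$ that cover tori and are not simply connected. They correspond to the edges of $\GG$ at this vertex.

We use least area surfaces (\cite[\S\S5--7]{FHS}; see \cite{JR} for the PL version) in the following form. Let a compact orientable surface $S$ be mapped properly to $Q$, with $\di S$ going to the tori. Suppose that each component is $\pi_1$-injective and has negative Euler characteristic. Then the map is properly homotopic to one of least area, which has two properties.

\begin{itemize}
\item[(A1)] If the original map lifts to an embedding in a covering of $Q$, then the new one lifts to an isotopic embedding, once coinciding sheets are replaced by parallel copies.
\item[(A2)] Lifts of components to the universal cover are embedded. If two of them meet without coinciding, they share an arc joining different boundary lines, or a line covering a nonperipheral closed curve of $S$. (The other intersections are excluded by exchange and round-off.)
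\end{itemize}

Different boundary lines of one lift lie on different lifted tori, since their stabilizers do not commute. In particular $S$ is boundary incompressible.

\begin{lemma}\label{Hyp}
There are compact submanifolds $C_i\subset Q_i$, meeting $\di Q_i$ in incompressible annuli and tori of $\di_0Q_i$, such that
\begin{enumerate}
\item $C_i\cup\di_0Q_i$ is connected and its inclusion in $Q_i$ is an isomorphism on $\pi_1$;
\item the projection $\bigsqcup_iC_i\to Q$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(Q_i)$ is nonabelian. Otherwise it would lie in the group of one collar and the vertex would violate $(*)$. By the relative core theorem \cite{McC}, $Q_i$ has an irreducible compact core $C_i$ that contains each torus of $\di_0Q_i$ and meets each other component in one essential annulus. Its frontier is incompressible by $(*)$. No component of the frontier is an annulus or a torus, since it would be boundary parallel with $C_i$ inside the parallelism. So all components have negative Euler characteristic.

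Take a maximal family of disjoint annuli in $C_i$ running from $\di_0Q_i$ to essential, nonperipheral, pairwise nonparallel curves of the frontier. Delete their open regular neighborhoods from $C_i$. This is a collapse of $C_i\cup\di_0Q_i$, so (i) holds. The components of the new frontier still have negative Euler characteristic. By the annulus theorem and maximality, their essential nonperipheral curves are loxodromic. By (A1) we may isotope the $C_i$ so that their frontiers project to least area surfaces in $Q$.

Let $\tilde C$ be the preimage of $\bigsqcup C_i$ in the universal cover of $N$. It is $G$-invariant, and (ii) says that $\tilde C\cap g\tilde C=\emptyset$ for $g\notin G$. Fix such a $g$ and put $J=G\cap gGg^{-1}$. By Lemma \ref{Basic}(ii) and (C3), $J$ contains no loxodromic element, and its intersection with the stabilizer of a hyperbolic block is abelian.

Each point lies in $g'\tilde C$ for only finitely many cosets $g'G$, because the $C_i$ are compact. So if a subgroup of $gGg^{-1}$ preserves a nonempty subset of $\tilde C$, then a finite index subgroup of it lies in $J$. It follows that $\tilde C$ contains no component of $g\tilde C$ and no frontier component of $g\tilde C$. The same holds with the roles exchanged. Hence if the two sets meet, then two of their frontier components meet without coinciding, and (A2) applies.

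A common line covers a closed double curve, and gives a loxodromic element of $J$. A common arc ends on two different lifted collars $E$ and $E'$. Both $G$ and $gGg^{-1}$ meet $\pi_E$ nontrivially, so $J$ does as well by Lemma \ref{Collar}(i). The same holds for $\pi_{E'}$. Nontrivial elements of $\pi_E$ and $\pi_{E'}$ preserve the hyperbolic block between these collars and do not commute. Both cases are impossible.
\end{proof}

\subsection{Assembling the blocks}

\begin{prop}\label{Retract}
A retract of a spatial group is spatial.
\end{prop}

\begin{proof}
A retract $G$ is finitely generated, and its free factors are retracts. So we may assume that $G$ is freely indecomposable. If it is abelian then it is $1$, $\ZZ$ or $\ZZ^2$, which are spatial. Otherwise cut the ambient manifold along spheres and discs, and cap off the spheres. By Kurosh's theorem $G$ is conjugate into the group of one piece, and it is a retract of that group. This is the situation studied above. We now choose a submanifold in each block that carries a vertex of $\GG'$.

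In a hyperbolic block take the image of the $C_i$ from Lemma \ref{Hyp}. In a horizontal block take a thickened section. Each of its boundary annuli corresponds to an edge, by $(*)$.

Consider a vertical vertex $\Sigma$ with fiber $t$. Then $G_\Sigma/\langle t\rangle$ is a retract of $O=\pi_\Sigma/\langle t\rangle$. If its index is finite, it equals $O$, because $O$ has no nontrivial finite normal subgroup. In that case take the whole block, pushed off the boundary tori that carry no edge.

If the index is infinite, the corresponding cover of the base orbifold is noncompact. Hence $G_\Sigma$ is the amalgam over $\langle t\rangle$ of
\begin{itemize}
\item its edge groups of rank $2$, which lie over distinct boundary tori;
\item groups $G\cap\langle x\rangle\ne\langle t\rangle$, where $x$ is conjugate to an exceptional fiber;
\item a group $F_m\times\langle t\rangle$, with $F_m$ free of rank $m\ge0$.
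\end{itemize}
If $x^d\in G$ is not central in $\pi_\Sigma$, then $r(x)$ lies in its centralizer $\langle x\rangle$ and $r(x)^d=x^d$. So $x\in G$. Distinct factors of the second kind are not conjugate in $G_\Sigma$. Applying $r$ shows that they are not conjugate in $\pi_\Sigma$ either, so they come from distinct exceptional fibers.

In the base orbifold take a collar of each boundary circle that carries an edge of rank $2$, and a half-disc on each circle that carries an edge with group $\langle t\rangle$. Take also a disc around each of the cone points just found, and $m$ further small annuli. Join all of these by bands in the pattern of a tree. The preimage of this suborbifold has the same amalgam decomposition as $G_\Sigma$, with the same edge groups. We choose this preimage.

Finally consider a collar with a vertex. If its group has rank $2$, take the whole collar. Otherwise its group is generated by one slope, and the pieces already chosen meet the collar in disjoint annuli of that slope. Write the collar as $(\text{annulus})\times S^1$, with $S^1$ in that slope. Take $(\text{disc})\times S^1$, meeting the boundary of the collar in exactly those annuli.

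Let $M\subset N$ be the union of the chosen pieces. Each collar piece is aspherical and its group is the given subgroup of $\pi_1(T^2)$. So the attaching maps are, up to homotopy, those prescribed by $\GG'$. By Lemma \ref{Hyp}(i) and van Kampen's theorem, $\pi_1(M)\cong\pi_1(\GG')\cong G$.
\end{proof}

\begin{thm}\label{FG}
For a finitely generated group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is the fundamental group of a path connected compactum in $\RR^3$;
\item $G\cong\pi_1(X,x_0)$ for some $G_\delta$ set $X\subset\RR^3$;
\item $G$ is the fundamental group of a compact connected polyhedron in $\RR^3$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii). Given (ii), Theorem \ref{Restr} with $H=G$ makes $G$ a retract of a spatial group. Now apply Proposition \ref{Retract}.
\end{proof}

\remark Let $G\ne1$ be finitely generated. By \cite{FZ}, \cite{V} and Theorem \ref{FG}, the least $n$ for which $G$ is realized by a compactum in $\RR^n$ is $2$ if $G$ is free, $3$ if $G$ is spatial but not free, and $4$ otherwise.

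\section{Construction}

We turn to infinitely generated groups. In this section a \emph{handlebody} is a nonempty finite disjoint union of PL cubes with handles.

\subsection{Curtains}

We put handlebodies in a position where they are thin but uniformly tall.

\begin{dfn}
Let $A$ be a compact surface, $\iota\colon A\to\RR^2$ a PL immersion, and $b<t$ PL functions $A\to[-1,0]$. The set
$$
W=\{(\iota(a),z)\mid a\in A,\ b(a)\le z\le t(a)\}\subset\RR^3
$$
is a \textbf{curtain} if distinct pairs $(a,z)$ give distinct points and:
\begin{itemize}
\item each component of $A$ is a rectangle (its \textbf{hub}) with at least one \textbf{band}, the bands being disjoint discs attached to the hub along one or both ends;
\item at each attached end a band begins with a straight strip of length greater than $1$ (an \textbf{arm});
\item over the hubs and arms, $t=0$ and $b<-3/4$.
\end{itemize}
The graphs of $t$ and $b$ are the \textbf{roof} and the \textbf{floor}. The \textbf{cellar} is the part of $W$ over the hubs with $z\le-1/4$.
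\end{dfn}

\begin{lemma}\label{Nest}
Let $W$ be a curtain and $V\subset\Int W$ a handlebody. For all small $\eps>0$ there is a curtain $W'\subset W$, with data $A',b',t'$, such that:
\begin{enumerate}
\item $A'$ is immersed in $\Int A$, with double points only inside the hubs;
\item the hubs and arms of $A'$ lie in the interiors of the arms of $A$;
\item over the bands of $A$ we have $t'=t$ and $b'=b+\eps$, and over the hubs of $A$ we have $b<b'\le-1/3$;
\item $W'$, pushed slightly below the roof of $W$, is isotopic to $V$ in $\Int W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The handlebody $V$ is a regular neighborhood of a disjoint union of roses. Project them to a diagram in $A$. After an isotopy all vertices and crossings lie in the hubs, and each band contains only parallel strands.

Drag each vertex through its hub and then down an arm, almost to the far end, with its edges following in parallel. New crossings arise only in the hub. For a rose without petals, keep its track in the arm as an edge with a free end. Let $A'$ be a thin thickening of the resulting diagram, with hubs at the vertices.

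Put $t'=t$ and $b'=b+\eps$ away from the crossings. Near a crossing, raise $b'$ to $-1/3$ on the upper strand and lower $t'$ to $-2/3$ on the lower strand. The result, pushed off the roof, is a regular neighborhood of the same spatial graph.
\end{proof}

\subsection{Removing the pockets}

Let $V_1\supset V_2\supset\cdots$ be handlebodies in $S^3$ with $V_{n+1}\subset\Int V_n$. Start with a curtain that is a ball and move $V_1$ into it. Repeated use of Lemma \ref{Nest} gives curtains $W_1\supset W_2\supset\cdots$, with data $A_n,b_n,t_n$ and cellars $K_n$. By (iv) the direct systems $\pi_1(S^3\setminus\Int V_n)$ and $\pi_1(S^3\setminus\Int W_n)$ are isomorphic. We let the numbers $\eps$ decrease so fast that the following holds for all $m>n$.

\begin{itemize}
\item[(F)] Over the hubs of $A_n$, the floor of $W_m$ lies in $K_n$. Where it lies over bands of each of $A_n,\dots,A_{m-1}$, it lies in the lowest quarter of $W_n$.
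\end{itemize}

Quarters and halves of $W_n$ are measured along the segments $[b_n(a),t_n(a)]$.

For each band of $A_n$, the \textbf{pocket} of level $n$ is the part of $\Int W_n\setminus W_{n+1}$ over the interior of that band. There $W_{n+1}$ hangs from the roof of $W_n$ and does not reach the floor, so the pocket is the interior of a PL $3$-ball. Fix a PL ball $B$ with $W_1\subset\Int B$, and put
$$
X=B\setminus\bigcup\{\text{pockets of all levels}\},\qquad X_n=X\setminus\Int W_n.
$$
Then $X$ is compact. The polyhedron $X_n$ is $B\setminus\Int W_n$ with finitely many open $3$-cells removed. So it is connected and $\pi_1(X_n)=\pi_1(S^3\setminus\Int W_n)$.

\begin{lemma}\label{Push}
Let $Y$ be a compact polyhedron and $f\colon Y\to X$ a map. For all large $n$, $f$ is homotopic in $X$, rel $f^{-1}(X_n)$, to a map into $X_{n+1}$.
\end{lemma}

\begin{proof}
\textbf{The image meets finitely many cellars.} Let $m\ge2$, and consider a path in $X$ of diameter less than $1/4$ that starts in $K_m$. It stays below $z=0$. Below that height, the part of $W_m$ over its hubs and arms is bordered by pockets of level $m-1$, except at the far ends of the arms. The arms are longer than $1$, so the path stays in this part of $W_m$. By Lemma \ref{Nest}(ii) it misses $K_j$ for $j<m$. Now cover $Y$ by finitely many path connected sets whose images have diameter less than $1/4$. Each image meets at most one cellar.

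\textbf{The image meets finitely many floors.} Choose $k$ so that $f(Y)$ misses $K_m$ for $m\ge k$. Let $S$ be the part of $f(Y)$ in the lower half of $W_k$. For $m\ge k$ no point of $S\cap W_m$ lies over a hub of $A_m$, since it would be in $K_m$. So for $m>k$ each point of $S\cap W_m$ lies over a band of $A_{m-1}$, strictly between the floor and the roof of $W_{m-1}$. It has a neighborhood contained in the union of $W_m$ and a pocket. Thus $S\cap W_m$ is open and closed in $S$. The floor of $W_m$ lies in $W_m\setminus W_{m+1}$, so a connected subset of $S$ meets at most one floor of level greater than $k$.

By (F), the points of $f(Y)$ on these floors lie in the intersection of $W_{k+1}$ with the lowest quarter of $W_k$. This is a compact subset of the interior of the lower half of $W_k$. Cover $Y$ by finitely many connected sets with sufficiently small images. An image that meets one of these floors then lies in $S$, and so meets no other.

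\textbf{Vertical segments lie in $X$.} Let $n$ be so large that $f(Y)$ misses all cellars and floors of level at least $n$. Let $p\in f(Y)\cap W_n$. We claim that the vertical segment from $p$ up to the roof of $W_n$ lies in $X$.

Otherwise it meets a pocket, necessarily of level at least $n$. A pocket is bounded below by the floor of its own level, so the segment meets such a floor above $p$. Let $m\ge n$ be the least level of a floor that it meets. Then $m>n$, and $p$ lies in $W_{m-1}$, above the floor of $W_{m-1}$ and below a floor point of $W_m$. Over a band of $A_{m-1}$ this puts $p$ in a pocket. Over a hub it puts $p$ in $K_{m-1}$. Both are impossible.

\textbf{The homotopy.} Let $\chi\colon A_n\to[0,1]$ be continuous, equal to $0$ on $\di A_n$ and to $1$ on the image of $A_{n+1}$. Move each point $(a,z)$ of $f(Y)\cap W_n$ along
$$
s\mapsto\big(a,\ z+s\chi(a)(t_n(a)-z)\big),\qquad s\in[0,1],
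$$
and fix the rest of $f(Y)$. This is continuous, because it fixes the roof and the sides of $W_n$ and $f(Y)$ misses the floor. It stays in $X$ by the claim, and it fixes $f(Y)\cap X_n$. At $s=1$ the image misses $\Int W_{n+1}$.
\end{proof}

\subsection{Final construction}

\begin{thm}\label{Real}
Let $V_n\subset S^3$ be handlebodies with $V_{n+1}\subset\Int V_n$. Then $\pi_1(S^3\setminus\bigcap_nV_n)$ is the fundamental group of a path connected compactum in $\RR^3$.
\end{thm}

\begin{proof}
Apply Lemma \ref{Push} to points, loops and discs in $X$. It shows that $X$ is path connected and that
$$
\pi_1(X)=\varinjlim\pi_1(X_n)\cong\varinjlim\pi_1(S^3\setminus\Int V_n)=\pi_1\Big(S^3\setminus\bigcap_nV_n\Big).
$$
\end{proof}

\begin{cor}\label{LF}
Every countable locally free group, for example $\QQ$, is the fundamental group of a path connected compactum in $\RR^3$.
\end{cor}

\begin{proof}
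Write the group as a union of free groups $F_1\le F_2\le\cdots$ of finite rank. Suppose $H_n\subset S^3$ is a regular neighborhood of an unknotted rose whose petals are identified with a basis of $F_n$. Let $H$ be such a handlebody for $F_{n+1}$, viewed as a thickened planar surface.

Draw on this surface a rose representing the basis of $F_n$. Choose the crossings so that each petal is descending and lies above the later ones. This rose is unknotted in $S^3$. So a homeomorphism of $S^3$ takes its regular neighborhood in $\Int H$ onto $H_n$ and respects the bases. Let $H_{n+1}$ be the image of $H$. Then $H_n\subset\Int H_{n+1}$ induces $F_n\le F_{n+1}$, and Theorem \ref{Real} applies to the handlebodies $V_n=S^3\setminus\Int H_n$.
\end{proof}

\begin{thm}\label{Ab}
A countable abelian group is the fundamental group of a path connected compactum in $\RR^3$ if and only if it is isomorphic to $\ZZ^2$ or to a subgroup of $\QQ$.
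\end{thm}

\begin{proof}
These groups are realized by the torus and by Corollary \ref{LF}. Conversely, let $G=\pi_1(X)$ be countable and abelian. By Theorem \ref{Restr} it is torsion free of rank at most $2$. If the rank is at most $1$, it embeds in $\QQ$. Otherwise take $H\cong\ZZ^2$ in $G$ and a map $f\colon T^2\to X$ inducing $H$, and put $P=f(T^2)$. As $G_P$ is finitely generated, it suffices to show that every finitely generated $H'$ with $H\le H'\le G$ lies in $G_P$.

Extend $f$ to a finite complex with fundamental group $H'$, and let $N$ and $\rho$ be given by Lemma \ref{Rho} for its image. Then $H\le H'$ become subgroups of $\pi_1(N)$ on which $\rho$ is the identity. Let $R\subset\Int N$ be a compact connected manifold neighborhood of $P$, so small that its loops are homotopic in $N$ to loops in $P$. Then $R$ carries $f$, and $\rho(\pi_1R)\le G_P$.

Compress $\di R$ in $N$ as long as possible. Adding a $2$-handle does not change the image of $\pi_1(R)$. When $R$ is cut along a disc, the freely indecomposable group $\pi_1(T^2)$ is conjugate into the group of one component, and we keep that component. In the end $\pi_1(R)$ is a vertex group of the splitting of $\pi_1(N)$ along $\di R$. After a conjugation it contains $H$, and since $G$ is abelian its image still lies in $G_P$.

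As $H$ has finite index in $H'$, the group $H'$ fixes a vertex of the Bass--Serre tree. If this is not the vertex of $R$, then $H$ fixes an edge at that vertex, so it lies in the group of a torus of $\di R$. The group of an incompressible torus in $N$ contains the centralizer of each of its finite index subgroups, because $S^3$ contains no Klein bottle. So in both cases $H'\le\pi_1(R)$, and therefore $H'\le G_P$.
\end{proof}

\end{document}
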